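\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{Step #1}}\ }

\begin{document}
\title{\bf Real representations of solvable groups\\ over real cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cliff, Ritter and Weiss showed that the complex representations of a finite
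solvable group of exponent $n$ can be written over $\Z[\zeta_n]$, and Pasechnik
showed that its real representations can be written over
$\Q(\zeta_n+\zeta_n^{-1})$. In this paper, it is proved that the real
representations can be written over the ring $\Z[\zeta_n+\zeta_n^{-1}]$. An
irreducible character $\chi$ is further shown to be realizable over the ring of
integers of every subfield of $\Q(\zeta_n)$ which contains its values and has
index prime to $\chi(1)$, and a real analogue of this is obtained. These results
come from an integrality theorem for representations in which some group
elements act antilinearly.
\end{abstract}
\noindent{\bf Keywords}: solvable group, real representation, integral
representation, Steinitz class, cyclotomic field, $p$-special character.\\
{\bf MSC2020}: 20C10, 20C15, 11R18

\section{Introduction}
All groups in this paper are finite, and $\zeta_n=e^{2\pi i/n}$. By a theorem of
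Brauer, the complex representations of a group $G$ of exponent $n$ can be written
over $\Q(\zeta_n)$. It is an old question whether they can be written over
$\Z[\zeta_n]$. Invariant lattices always exist, and the difficulty is to find a
free one. Cliff, Ritter and Weiss \cite{CRW} gave a positive answer for solvable
groups, and Knapp and Schmid \cite{KS} reduced the general question to
quasisimple groups.

The real form of Brauer's theorem is much more recent. Pasechnik \cite{P} proved
that a real irreducible representation of $G$ can be written over
$\Q(\zeta_n+\zeta_n^{-1})$; as he records, this was found independently by
Guralnick and Navarro. This leaves the integral question for real
representations: can they be written over $\Z[\zeta_n+\zeta_n^{-1}]$? We have not
found it treated in the literature. It is not answered by putting \cite{CRW} and
\cite{P} together, because a free invariant $\Z[\zeta_n]$-lattice need not be
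stable under the real structure, and integrality can be lost on passing to a
subfield. For instance, the faithful irreducible representation of the quaternion
group of order $8$ can be written over $\Q(\sqrt{-35})$, but not over the ring of
integers of this field (see \cite{CRW}, \cite{S}). We answer the real question
positively for all solvable groups. We do not settle either the real or the
complex question for nonsolvable groups.

In section 2, we consider groups acting by linear and antilinear maps, and prove
that for solvable groups every such action can be written over $\Z[\zeta_n]$
(Theorem \ref{t1}). In section 3, we descend to subfields. We obtain the theorem
on real representations (Theorem \ref{t2}), and we show that, in both the real
and the complex case, the field may be shrunk further by any index prime to the
degree of the character (Theorem \ref{t3}).

The proof uses Gajendragadkar's $p$-special characters \cite{G} and the fact that
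the prime above $p$ in $\Q(\zeta_{p^a})$ is principal. To the best of our
recollection this is the method of \cite{CRW}, and we claim no novelty for it.
What is added here is the compatibility of the lattices with antilinear maps and
with Galois automorphisms. No result of \cite{CRW} or \cite{P} is assumed.

\section{Corepresentations}
For $\chi\in\Irr(G)$, the field generated by the values of $\chi$ is denoted by
$\Q(\chi)$. The ring of integers of a number field $F$ is denoted by
$\mathcal{O}_F$, and a bar denotes complex conjugation. A \textit{lattice} in a
$d$-dimensional $F$-space is a finitely generated $\mathcal{O}_F$-submodule $L$
which spans the space. Its \textit{Steinitz class} $\St(L)$ is the ideal class of
$\bigwedge^dL$. We use the following standard properties (\cite{CR}, \S4). The
lattice $L$ is free if, and only if, $\St(L)=1$. For a fractional ideal $\fa$, we
have $\St(\fa L)=[\fa]^d\St(L)$. If two lattices in the same space have the same
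localization at every nonprincipal prime, then they have the same Steinitz class.

A \textit{graded group} is a group $X$ with a homomorphism
$\varepsilon:X\to\{\pm1\}$, which may be trivial. In this section $G$ denotes
$\ker\varepsilon$, and subgroups of $X$ are graded by restriction. Following
Wigner (see \cite{D}), a \textit{corepresentation} of $X$ is a finite dimensional
complex vector space $V$ on which $X$ acts, the elements of $G$ linearly and those
of $X\setminus G$ antilinearly. We say that $V$ is \textit{written over}
$\Z[\zeta_m]$ if it has a $\C$-basis whose $\Z[\zeta_m]$-span is $X$-stable.

\begin{theorem}\label{t1}
Every corepresentation of a solvable graded group of exponent $n$ can be written
over $\Z[\zeta_n]$.
\end{theorem}

The theorem will follow from a more precise statement.

\begin{prop}\label{p1}
Let $X$ be a solvable graded group of exponent dividing $n$. Let $V$ be a
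corepresentation of $X$ which is irreducible as a $G$-module and affords
$\chi\in\Irr(G)$. Let $\Delta$ be a subgroup of $\Gal(\Q(\zeta_n)/\Q)$ which fixes
$\chi$ and has order prime to $\chi(1)$. Then there is a divisor $m$ of $n$ such
that $\Delta$ fixes $\zeta_m$ and $V$ can be written over $\Z[\zeta_m]$.
\end{prop}

We begin with four lemmas.

\begin{lemma}\label{l1}
Let $V$ be a corepresentation of $X$.
\begin{description}
\item[(i)] If $\dim V=1$ and $G$ acts by a character of order dividing $m$, then
$V$ can be written over $\Z[\zeta_m]$.
\item[(ii)] Let $V=V_1\oplus\cdots\oplus V_r$, where $X$ permutes the subspaces
$V_i$ transitively, and let $Y$ be the stabilizer of $V_1$. If $V_1$ can be written
over $\Z[\zeta_m]$ as a corepresentation of $Y$, then $V$ can be written over
$\Z[\zeta_m]$.
\end{description}
\end{lemma}
{\bf Proof.} (i) We may assume that there is a $t\in X\setminus G$. If $tv=av$
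with $v\neq0$, then $t^2v=a\bar av$. The root of unity $a\bar a$ is positive, so
$t^2$ acts trivially. Hence $t$ fixes some $w\ne0$, and $\Z[\zeta_m]w$ is
$X$-stable.

(ii) Let $B$ be a suitable basis of $V_1$ and choose $x_i\in X$ with
$x_iV_1=V_i$. Since $\Z[\zeta_m]$ is closed under conjugation, the
$\Z[\zeta_m]$-span of $\bigcup_ix_iB$ is $X$-stable. $\Box$

\medskip
We shall use part (ii) as follows. Suppose that $V$ is irreducible as a $G$-module,
and let $N\le G$ be normal in $X$. Then $X$ permutes the homogeneous components of
$V$ as an $N$-module, and $G$ is transitive on them. If $V_1$ is the component
belonging to $\theta\in\Irr(N)$ and $Y$ is its stabilizer in $X$, then $Y\cap G$ is
the inertia group of $\theta$ in $G$. It acts irreducibly on $V_1$, which affords
the Clifford correspondent of $\chi$ over $\theta$ (\cite{I1}, Theorem 6.11).

\begin{lemma}\label{l2}
Let $X$ be a graded $p$-group of exponent dividing $p^a$, and let $V$ be a
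corepresentation which is irreducible as a $G$-module. Then $V$ can be written over
$\Z[\zeta_{p^a}]$.
\end{lemma}
{\bf Proof.} We use induction on $\dim V$, starting from Lemma \ref{l1}(i). Let
$\dim V>1$ and let $Z$ consist of the elements of $G$ which act as scalars. Then
$G/Z$ is a nontrivial normal subgroup of the $p$-group $X/Z$, so it contains a
subgroup $N/Z$ of order $p$ which is normal in $X/Z$. The image of $N$ in
$\operatorname{GL}(V)$ is abelian and not scalar. Hence $V$ is not homogeneous as an
$N$-module, and Lemma \ref{l1}(ii) and induction give the result. $\Box$

\medskip
A character $\chi\in\Irr(G)$ is \textit{$p$-special} if $\chi(1)$ is a power of $p$
and, for every subnormal subgroup $S$ of $G$, the determinant of every irreducible
constituent of $\chi_S$ has $p$-power order. This property is preserved by
automorphisms of $G$ and by Galois automorphisms. We need the following facts for
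solvable groups (\cite{G}; see also \cite{I2}, Theorems 2.2, 2.4 and 2.10).
\begin{description}
\item[(S1)] A product $\prod_p\chi_p$ of $p$-special characters, one for each prime
$p$, is irreducible and determines its factors.
\item[(S2)] Let $N\unlhd H$ with $H/N$ a $q$-group. Every irreducible character of
$H$ lying over a $q$-special character of $N$ is $q$-special. For $p\neq q$, every
$H$-invariant $p$-special character of $N$ has a $p$-special extension to $H$.
\item[(S3)] If $P$ is a Sylow $p$-subgroup of $G$, then restriction is an injection
from the set of $p$-special characters of $G$ into $\Irr(P)$.
\end{description}
By (S3), a Galois automorphism which fixes the restriction to $P$ of a $p$-special
character fixes that character. So if the exponent of $P$ divides $p^a$, all
$p$-special characters of $G$ have values in $\Q(\zeta_{p^a})$.

The next lemma is the usual argument for factoring primitive characters.

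\begin{lemma}\label{l3}
Let $1=N_0\le N_1\le\cdots\le N_s=G$ be normal subgroups of $G$ with each
$N_{i+1}/N_i$ of prime power order. If $\chi\in\Irr(G)$ is homogeneous on every
$N_i$, then $\chi=\prod_p\chi_p$ with $\chi_p$ $p$-special.
\end{lemma}
{\bf Proof.} Suppose that the irreducible constituent $\theta$ of $\chi_{N_i}$ has
such a factorization $\prod_p\theta_p$, and let $H=N_{i+1}$, with $H/N_i$ a
$q$-group. As $\theta$ is $H$-invariant, so is every $\theta_p$, by (S1). For
$p\neq q$, let $\widehat\theta_p$ be a $p$-special extension of $\theta_p$ to $H$.
Then
$$\theta^H=(\theta_q)^H\prod_{p\neq q}\widehat\theta_p.$$
By (S1) and (S2), every irreducible constituent of $\theta^H$ has a factorization
of the required type. The result follows by induction on $i$. $\Box$

\begin{lemma}\label{l4}
Let $k=\Q(\zeta_{p^a})$ with $a\geq1$, let $A=\Z[\zeta_{p^a}]$ and let
$\fp=(1-\zeta_{p^a})$. Let $\rho:G\to\operatorname{GL}_d(\C)$ be a representation
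whose character has values in $k$. Let $P$ be a $p$-subgroup of $G$ on which $\rho$
is irreducible and has entries in $A$, and put $M=A^d$. Then:
\begin{description}
\item[(i)] $\rho(G)\subseteq\operatorname{GL}_d(k)$;
\item[(ii)] for every $P$-stable lattice $L$ in $k^d$, there is a unique fractional
ideal $\fa$ prime to $\fp$ such that $L_\fq=(\fa M)_\fq$ for all primes
$\fq\neq\fp$. Moreover, $\St(L)=[\fa]^d$.
\end{description}
\end{lemma}
{\bf Proof.} By the Schur relations, the matrix units are given by
\begin{equation}\label{e1}
E_{ij}=\frac{d}{|P|}\sum_{x\in P}\rho(x^{-1})_{ji}\,\rho(x).
\end{equation}
Hence $\rho(g)_{ji}=\operatorname{tr}(\rho(g)E_{ij})\in k$ for $g\in G$, which is
(i). Since $\fp$ is the only prime of $A$ above $p$, equation (\ref{e1}) also shows
that $L_\fq$ is a module over the full matrix ring $M_d(A_\fq)$ for $\fq\ne\fp$.
Thus $L_\fq=\fq^{e_\fq}M_\fq$, with $e_\fq=0$ for almost all $\fq$, and we take
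$\fa=\prod\fq^{e_\fq}$. As $\fp$ is principal, $\St(L)=\St(\fa M)=[\fa]^d$. $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{p1}.} We use induction on $\dim V$ and proceed in
steps.

\step{I} We may assume that $\chi_N$ is homogeneous for every $N\le G$ which is
normal in $X$.

Suppose that $\chi_N$ has $r>1$ distinct irreducible constituents. Then $r$ divides
$\chi(1)$. The group $\Delta$ permutes these constituents, and its action commutes
with the transitive action of $G$. So all its orbits have the same length, which
divides both $r$ and $|\Delta|$ and is therefore $1$. Thus $\Delta$ fixes a
constituent $\theta$, and hence also the Clifford correspondent $\psi$ of $\chi$
over $\theta$. Since $\psi(1)=\chi(1)/r$, induction applies to the homogeneous
component of $\theta$ and its stabilizer in $X$. Lemma \ref{l1}(ii) then gives the
result for $V$.

\step{II} We have $\chi=\prod_p\chi_p$ with $\chi_p$ $p$-special. Let $m_p$ be the
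order of $\chi_p$ if $\chi_p$ is linear, and the $p$-part of $n$ otherwise. Then
$\Delta$ fixes every $\zeta_{m_p}$.

The factorization comes from Lemma \ref{l3}, applied to the part below $G$ of a
chief series of $X$ through $G$. By (S1), $\Delta$ fixes each $\chi_p$. This proves
the claim when $\chi_p$ is linear. Otherwise $p$ divides $\chi(1)$, so that $p$ does
not divide $|\Delta|$. The restriction $\varphi$ of $\chi_p$ to a Sylow
$p$-subgroup $P$ is irreducible and nontrivial, so it takes the value
$\varphi(1)\zeta_p$ on some element which is central modulo $\ker\varphi$. Hence
$\Delta$ fixes $\zeta_p$. As $\Gal(\Q(\zeta_{m_p})/\Q(\zeta_p))$ is a $p$-group,
$\Delta$ fixes $\zeta_{m_p}$.

\medskip
Put $m=\prod_pm_p$. Let $\rho_p$ be a representation of $G$ on $U_p$ affording
$\chi_p$, and identify $V$ with $\bigotimes_pU_p$ as a $G$-module. It is enough to
make each $U_p$ a corepresentation written over $\Z[\zeta_{m_p}]$, in such a way
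that $V$ is their tensor product. Indeed, the tensor product of the bases is then a
basis of the required kind for $V$.

If $X=G$, this is immediate for linear $\chi_p$. For nonlinear $\chi_p$, Lemma
\ref{l2} and (S3) give a basis of $U_p$ to which Lemma \ref{l4} applies, with $P$ a
Sylow $p$-subgroup. In the notation of that lemma, take $L=\sum_{g\in G}gM$. Then
$\fa^{-1}L$ is $G$-stable and free, as required.

Assume from now on that $X\neq G$. Fix a Sylow $2$-subgroup $Y$ of $X$ and an
element $t\in Y\setminus G$. For $\psi\in\Irr(G)$, put
$\psi^\dagger(g)=\overline{\psi(t^{-1}gt)}$. Since $t$ acts antilinearly on $V$, we
have $\chi^\dagger=\chi$, and so $\chi_p^\dagger=\chi_p$ for all $p$, by (S1). To
extend $\rho_p$ to a corepresentation of $X$, we need an antilinear bijection
$\tau_p$ of $U_p$ such that
\begin{equation}\label{e2}
\tau_p\rho_p(g)\tau_p^{-1}=\rho_p(tgt^{-1})\quad(g\in G),
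\end{equation}
\begin{equation}\label{e3}
\tau_p^2=\rho_p(t^2).
\end{equation}

\step{III} For odd $p$, there is a $\tau_p$ satisfying (\ref{e2}) and (\ref{e3})
for which $U_p$ can be written over $\Z[\zeta_{m_p}]$.

Since $t^2$ is a $2$-element and $\det\rho_p$ has odd order, $\det\rho_p(t^2)=1$.
If $\chi_p$ is linear, we may therefore take $U_p=\C$ and let $\tau_p$ be complex
conjugation. So let $d=\chi_p(1)=2h+1>1$, and put $k=\Q(\zeta_{m_p})$ and
$A=\Z[\zeta_{m_p}]$. Apply Lemma \ref{l2} to a Sylow $p$-subgroup $P$ of $G$, and use
the resulting basis to identify $U_p$ with $\C^d$. By Lemma \ref{l4}(i), $\rho_p$ has
entries in $k$.

The representations $g\mapsto\overline{\rho_p(g)}$ and $g\mapsto\rho_p(tgt^{-1})$
have the same character, so they are equivalent over $k$. Hence there is a
$T\in\operatorname{GL}_d(k)$ such that $\tau:v\mapsto T\bar v$ satisfies (\ref{e2}).
By Schur's lemma, $\tau^2=c\rho_p(t^2)$ with $c\in k^\times$. As $\tau$ commutes
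with both $\tau^2$ and $\rho_p(t^2)$, we have $\bar c=c$. Taking determinants gives
$c^d=\delta\bar\delta$, where $\delta=\det T$. Consequently,
$\tau_p=c^h\delta^{-1}\tau$ satisfies (\ref{e2}) and (\ref{e3}), and preserves
$k^d$. (This normalization in odd degree is also used in \cite{P}, section 3.)

Now $L=\sum_{x\in X}xA^d$ is an $X$-stable lattice in $k^d$. By Lemma \ref{l4}(ii),
$\St(L)=[\fa]^d$ for some fractional ideal $\fa$. The lattice $\fa^{-1}L$ is free,
but it need not be $t$-stable, and we must replace $\fa$ by an ideal fixed by
conjugation.

The map $\tau_p$ induces on $\bigwedge^dk^d$ an antilinear map whose square is
$\det\rho_p(t^2)=1$. For $v\neq0$ in this line, one of $v+tv$ and
$\zeta_pv+t(\zeta_pv)$ is a nonzero $t$-fixed vector $w$. Write
$\bigwedge^dL=\fr w$. Then $\bar\fr=\fr$ and $[\fr]=\St(L)=[\fa]^d$. Put
$$\fb=\fr\,(\fa\bar\fa)^{-h}.$$
Then $\bar\fb=\fb$, and
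$$[\fb]^d=[\fr]^d\,[\fr]^{-h}\,[\bar\fr]^{-h}=[\fr]^{d-2h}=\St(L).$$
Hence $\fb^{-1}L$ is $X$-stable and free. An $A$-basis of it is the required basis
of $U_p$.

\step{IV} There is a $\tau_2$ satisfying (\ref{e2}) and (\ref{e3}) such that $t$
acts on $V$ as $\bigotimes_p\tau_p$.

As $\chi_2^\dagger=\chi_2$, some antilinear bijection $\tau_2$ of $U_2$ satisfies
(\ref{e2}). The maps $t$ and $\bigotimes_p\tau_p$ of $V$ differ by a scalar, by
Schur's lemma, and we absorb this scalar in $\tau_2$. Squaring, we get
$\bigotimes_p\tau_p^2=\bigotimes_p\rho_p(t^2)$. Since (\ref{e3}) holds for all odd
$p$, it holds for $p=2$.

\step{V} The corepresentation $U_2$ can be written over $\Z[\zeta_{m_2}]$.

If $\chi_2$ is linear, this is Lemma \ref{l1}(i). Otherwise put $d=\chi_2(1)$,
$k=\Q(\zeta_{m_2})$ and $A=\Z[\zeta_{m_2}]$. The Sylow $2$-subgroup $P=Y\cap G$ of
$G$ acts irreducibly on $U_2$, by (S3). Applying Lemma \ref{l2} to the graded group
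$Y$, we may identify $U_2$ with $\C^d$ so that $M=A^d$ is $Y$-stable. By Lemma
\ref{l4}(i), $k^d$ is stable under $GY=X$.

Let $L=\sum_{x\in X}xM$, and let $\fa$ be the ideal given by Lemma \ref{l4}(ii).
Both $L$ and $M$ are stable under the antilinear map $t$, and $\bar\fp=\fp$. So
$\bar\fa$ has the property which defines $\fa$, and hence $\bar\fa=\fa$. Therefore
$\fa^{-1}L$ is $X$-stable and free. This completes the proof. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{t1}.} Let $V$ be a corepresentation, and let
$\langle\,,\rangle$ be a positive definite Hermitian form on it. Replace this form
by
$$\sum_{x\in G}\langle xv,xw\rangle+\sum_{x\in X\setminus G}
\overline{\langle xv,xw\rangle}.$$
Then the orthogonal complement of an $X$-stable subspace is $X$-stable, so we may
assume that $V$ has no proper nonzero $X$-stable subspace. Let $U$ be an irreducible
$G$-submodule. If $U=V$, apply Proposition \ref{p1} with $\Delta=1$. Otherwise
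$V=U\oplus tU$ for $t\in X\setminus G$. In this case apply Proposition \ref{p1} to
$U$ and the trivially graded group $G$, and then use Lemma \ref{l1}(ii). $\Box$

\section{Descent to subfields}
In this section $G$ is a solvable group of exponent $n$. We put $K=\Q(\zeta_n)$ and
$K^+=K\cap\R$, so that $\mathcal{O}_{K^+}=\Z[\zeta_n+\zeta_n^{-1}]$. An irreducible
character is called \textit{orthogonal} if it is afforded by a real representation.

\begin{theorem}\label{t2}
Every homomorphism $G\to\operatorname{GL}_d(\R)$ is conjugate in
$\operatorname{GL}_d(\R)$ to one with image in
$\operatorname{GL}_d(\Z[\zeta_n+\zeta_n^{-1}])$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\chi\in\Irr(G)$ and let $F$ be a field with $\Q(\chi)\subseteq F\subseteq K$.
Suppose that one of the following holds:
\begin{description}
\item[(i)] $[K:F]$ is prime to $\chi(1)$;
\item[(ii)] $\chi$ is orthogonal, $F\subseteq K^+$, and $[K^+:F]$ is prime to
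$\chi(1)$.
\end{description}
Then $\chi$ is afforded by a representation with entries in $\mathcal{O}_F$.
\end{theorem}

The case $F=K$ of part (i) is the theorem of Cliff, Ritter and Weiss. To prove the
two theorems, we need to pass from a corepresentation to its real form. If $W$ is
an $\R G$-module, then $\C\otimes_\R W$ is a corepresentation of
$G\times\langle c\rangle$, where $c$ has order $2$ and acts by conjugation on the
first factor.

\begin{lemma}\label{l5}
If $\C\otimes_\R W$ can be written over $\Z[\zeta_m]$, then $W$ has an $\R$-basis
whose $\Z[\zeta_m+\zeta_m^{-1}]$-span is $G$-stable.
\end{lemma}
{\bf Proof.} If $m\le2$, we replace $m$ by $4$. If $m>2$ and $m\equiv2\pmod4$, we
replace $m$ by $m/2$. The hypothesis is preserved and the ring in the conclusion is
unchanged. So we may assume that $m\geq3$ and $m\not\equiv2\pmod 4$. Put
$\zeta=\zeta_m$, $R=\Z[\zeta]$ and $R^+=\Z[\zeta+\bar\zeta]$, so that
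$R=R^+\oplus R^+\zeta$.

Let $L$ be the stable $R$-span of a basis of $\C\otimes_\R W$, and let
$L^+=L\cap W$ be the set of its $c$-fixed vectors. This is a finitely generated
$G$-stable $R^+$-module. As $\zeta$ is not real, $RL^+=L^+\oplus\zeta L^+$ is
isomorphic to $R\otimes_{R^+}L^+$. For $v\in L$,
$$(\zeta-\bar\zeta)v=\big(\zeta v+c(\zeta v)\big)-\bar\zeta\,(v+cv)\in RL^+.$$
Thus $L^+$ has rank $\dim_\R W$, and $RL^+$ agrees with $L$ at all primes which do
not divide $1-\zeta^2$.

If $m$ is not a prime power, then neither is the order of $\zeta^2$, and
$1-\zeta^2$ is a unit (\cite{W}, Proposition 2.8). If $m$ is a prime power, then the
only prime dividing $1-\zeta^2$ is the principal ideal $(1-\zeta)$. In both cases
$\St(RL^+)=\St(L)=1$. Now $\St(RL^+)$ is the image of $\St(L^+)$ under extension of
ideals from $R^+$ to $R$, and this map is injective on ideal class groups
(\cite{W}, Theorem 4.14). Hence $L^+$ is free. A basis of $L^+$ consists of
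$\dim_\R W$ vectors of $W$ which span $\C\otimes_\R W$, so it is an $\R$-basis of
$W$. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{t3}.} (i) Apply Proposition \ref{p1} to the trivially
graded group $G$, with $\Delta=\Gal(K/F)$. Then $\chi$ is afforded over
$\Z[\zeta_m]$, where $\zeta_m\in F$.

(ii) If $\chi(1)$ is odd, then (i) applies, as $[K:K^+]\le 2$. Let $\chi(1)$ be
even. Then $n$ is even, $n>2$, and $[K^+:F]$ is odd. Hence $\Gal(K/F)$ is the direct
product of the group generated by complex conjugation and a group $\Delta$ of order
$[K^+:F]$. Let $W$ be an $\R G$-module affording $\chi$. The group
$G\times\langle c\rangle$ is solvable of exponent $n$. By Proposition \ref{p1},
$\C\otimes_\R W$ can be written over $\Z[\zeta_m]$, where $m$ divides $n$ and
$\Delta$ fixes $\zeta_m$. Therefore $\zeta_m+\zeta_m^{-1}\in\mathcal{O}_F$, and
Lemma \ref{l5} gives the result. $\Box$

\medskip\noindent
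{\bf Proof of Theorem \ref{t2}.} The group $G\times\langle c\rangle$ has exponent
$n'=\operatorname{lcm}(2,n)$, and $\Q(\zeta_{n'})=\Q(\zeta_n)$. By Theorem \ref{t1},
the complexification of any $\R G$-module can be written over
$\Z[\zeta_{n'}]=\Z[\zeta_n]$. Now apply Lemma \ref{l5}. $\Box$

\begin{cor}\label{c1}
Every $\chi\in\Irr(G)$ is afforded over the ring of integers of an abelian number
field $F\supseteq\Q(\chi)$ such that each prime divisor of $[F:\Q(\chi)]$ divides
$\chi(1)$. If $\chi$ is orthogonal, then $F$ can be chosen totally real. If
$\chi(1)$ is prime to $[K:\Q(\chi)]$, then one can take $F=\Q(\chi)$.
\end{cor}
{\bf Proof.} Let $\pi$ be the set of prime divisors of $\chi(1)$. Let $F$ be the
fixed field of the Hall $\pi'$-subgroup of $\Gal(K/\Q(\chi))$, or of
$\Gal(K^+/\Q(\chi))$ in the orthogonal case, and apply Theorem \ref{t3}. $\Box$

\medskip\noindent
{\bf Remarks.} (1) In Theorem \ref{t3}, it is not enough to assume that $\chi$ is
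afforded over $F$. The example quoted in the introduction shows this, with
$G=Q_8\times C_{35}$ and $F=\Q(\sqrt{-35})\subseteq\Q(\zeta_{140})$.

(2) The quaternionic analogue of Theorem \ref{t2} is false. Let
$\Lambda=\Z[\zeta_n]\oplus\Z[\zeta_n]j$, where $j^2=-1$ and $jz=\bar zj$. If $x+yj$
has finite order in $\Lambda^\times$, then $x\bar x+y\bar y=1$. So all conjugates of
$x$ and $y$ have absolute value at most $1$. By Kronecker's theorem, one of $x$ and
$y$ is a root of unity and the other is zero. For $n=12$, every finite subgroup of
$\Lambda^\times$ therefore lies in the dicyclic group of order $24$. Hence the
faithful one-dimensional quaternionic representation of $\operatorname{SL}_2(3)$,
a solvable group of exponent $12$, cannot be written over $\Lambda$.

\end{document}
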